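\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\cP}{\mathcal P_\rho}
\newcommand{\cT}{\mathcal T}
\newcommand{\cQ}{\mathcal Q}

\begin{document}
\title{Sharp Relaxation Rates for Exchange-Driven Growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Exchange-driven growth describes clusters that trade single monomers at a rate
$K(j,k)$. Esent\"urk and Vel\'azquez conjectured that solutions reach
equilibrium exponentially fast whenever $K$ is non-decreasing in $j$ and
non-increasing in $k$. We determine exactly when this is true. For every such
kernel of at most linear growth, all solutions converge in the mass norm. Under
an explicit non-degeneracy condition, the distance to equilibrium is bounded
above and below by one explicit function of the initial tail, up to a rescaling
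of time and an exponentially small term. For a positive kernel, the conjectured
bound holds if and only if $\liminf K(j,0)/j>0$. No detailed balance,
separability, small mass or higher moment is needed, and the estimate survives
small relative perturbations of the kernel. We prove the same two-sided estimate
for subcritical solutions with detailed balance.
\end{abstract}
\maketitle

\section{Introduction}

In exchange-driven growth (EDG), two clusters meet and one of them hands a
monomer to the other \cite{BK}. Let $c_j(t)$ be the density of clusters of size
$j\ge0$, where $c_0$ stands for empty volume. Let $K(j,k)\ge0$ be the rate at
which a $j$-cluster passes a monomer to a $k$-cluster, with $K(0,k)=0$. In terms
of the export and import rates
\[
A_j(c)=\sum_{k\ge0}K(j,k)c_k,\qquad B_k(c)=\sum_{j\ge1}K(j,k)c_j,
\]
the EDG equations are
\begin{equation}\label{edg}
\dot c_j=I_j(c)-I_{j+1}(c),\qquad
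I_j(c)=B_{j-1}(c)c_{j-1}-A_j(c)c_j,\qquad I_0=0 .
\end{equation}
They conserve the volume $\sum c_j$, which we normalize to $1$, and the mass
$\rho=\sum jc_j>0$. Throughout we make the usual growth assumption
$K(j,k)\le Lj(k+1)$.

Well-posedness was established by Esent\"urk \cite{E} and Schlichting \cite{S}.
Convergence to equilibrium under detailed balance was proved in \cite{S} and by
Esent\"urk and Vel\'azquez \cite{EV}. Both papers leave its speed open. Without
detailed balance, \cite{EV} treats the kernels
\begin{equation}\label{typeII}
K(j,k)=ja_k+b_j+\varepsilon\beta_j\alpha_k,\qquad a_k\ge\tilde a>0,
\end{equation}
with $\varepsilon$ small. If $a$ is non-increasing, $b$ is non-decreasing and
$\alpha,\beta$ are bounded, it is shown there that the equilibrium $\pi$ of mass
$\rho$ is unique and that
\begin{equation}\label{conj}
\sum_{j\ge1}|c_j(t)-\pi_j|\le4\rho e^{-\gamma t}.
\end{equation}
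Exponential convergence in the mass norm $\|h\|_1=\sum j|h_j|$ is obtained for
small $\rho$. Call a kernel \emph{monotone} if it is non-decreasing in $j$ and
non-increasing in $k$. The paper \cite{EV} ends with the conjecture that the
conclusion \eqref{conj} holds for all monotone kernels. We know of no later work
on this conjecture.

We show that the speed is set by the time that large clusters need to dissolve.
Suppose for the moment that $K(j,k)>0$ for $j\ge1$. Let a cluster of size $i$
shrink according to $\dot x_i=-\max\{1,K(\lceil x_i\rceil,0)\}$, and let
$R(t)=\sum_ic_i(0)x_i(t)_+$ be the mass still undissolved at time $t$. Our main
result, Theorem~\ref{thm:main}, gives for every monotone kernel, every mass and
every initial datum
\[
\theta R(t/\theta)-Ce^{-\gamma t}\le\|c(t)-\pi\|_1
\le C\big(R(\gamma t)+e^{-\gamma t}\big),
\]
with positive constants depending only on $K$ and $\rho$. The theorem also covers
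kernels within a factor $1+\varepsilon$ of a monotone one. In particular it
covers the kernels for which \eqref{conj} was known, now in the mass norm and for
any mass.

Kernels with zeros are allowed as well. Theorem~\ref{thm:main} treats them under
an explicit non-degeneracy condition. When that condition fails,
Theorem~\ref{thm:deg} shows that solutions still converge, but that either
uniqueness of the equilibrium or exponential decay is lost. This settles the
conjecture (Corollary~\ref{cor:conj}). It is true, for instance, for every
monotone kernel with $\inf_j K(j,0)/j>0$, and false for every monotone kernel
with $K(j,0)=o(j)$. Finally, Theorem~\ref{thm:db} gives the same two-sided
estimate under detailed balance. This answers the question on rates in
\cite{EV,S} for subcritical masses.

Several ideas in the proofs come from earlier work. The use of the $\ell^1$
distance between tails is taken from \cite{EV}. Maximum principles for tails are
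used for the Becker--D\"oring equations in \cite{CEL}; exponential and algebraic
upper bounds for those equations are in \cite{CL,MP}. Monotone kernels are the
attractive misanthrope rates of \cite{Co}, and Lemma~\ref{lem:contr} is a
mean-field version of the motion of a second class particle. We combine it with a
Doeblin argument in the spirit of Harris' theorem \cite{HM}.

Zero-range kernels, $K(j,k)=b_j$, have been studied in probability. Graham
\cite{G} treated relaxation for the constant kernel. The papers \cite{MS,HS,T}
find the mixing time of the finite particle system with monotone rates, by
coupling and by following the dissolution of large sites. The dissolution time
$\Phi$ used below appears in \cite{T}. These models all satisfy detailed balance.
The ergodic theorem of \cite{WZ} for nonlinear birth--death chains requires a
strict dissipativity that conservation of mass rules out.

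Section 2 contains the estimates on large clusters that are common to all cases.
Section 3 deals with detailed balance. Section 4, which does not depend on
Section 3, deals with monotone kernels and the conjecture.

\section{FUNDAMENTALS}

Let $\cP$ be the set of non-negative sequences with volume $1$ and mass $\rho$,
and let $\|h\|_0=\sum_{j\ge0}|h_j|$. By Scheff\'e's lemma, componentwise
convergence within $\cP$ implies convergence in $\|\cdot\|_1$.

\medskip
\textbf{Definition 1.} A \emph{solution} is a map $c:[0,\infty)\to\cP$ with
continuous components that satisfies \eqref{edg} in integrated form. An
\emph{equilibrium} is a $\pi\in\cP$ with $I_j(\pi)=0$ for all $j$.
\medskip

Under our growth assumption, a solution exists for every $c(0)\in\cP$ \cite{S}.
Its rates are continuous in time, so $c_j\in C^1$. With $\Lambda=L(1+\rho)$ we
have $A_j(c),B_{j-1}(c)\le\Lambda j$.

Write $C_j=\sum_{k\ge j}c_k$ for the tails of $c$; a letter $C$ without a
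subscript is a constant. For a difference $h$ of two elements of $\cP$, put
$E_j=\sum_{k\ge j}h_k$ and $w=\sum_{j\ge1}|E_j|$. Then $E_0=0$,
$\sum_jE_j=0$, and
\begin{equation}\label{norms}
\tfrac12\|h\|_0\le w\le\|h\|_1=2\sum_jj(h_j)_-,\qquad
|A_j(h)|,\,|B_{j-1}(h)|\le3Lj\|h\|_1 .
\end{equation}
Given a solution $c$, define
\[
\cT v_j=B_{j-1}(c)(v_{j-1}-v_j)-A_j(c)(v_j-v_{j+1}).
\]
If $\pi$ is an equilibrium and $h=c-\pi$, then for $j\ge1$
\begin{equation}\label{tails}
\dot C_j=\cT C_j,\qquad \dot E_j=\cT E_j+S_j(h),\qquad
S_j(h)=B_{j-1}(h)\pi_{j-1}-A_j(h)\pi_j .
\end{equation}

\begin{lemma}\label{lem:max}
Let $v_j$, $j\ge N\ge0$, be Lipschitz on $[s_0,s_1]$ and uniformly bounded.
Suppose that $\dot v_j\le\cT v_j$ a.e.\ for $j>N$, that $v_N\le0$, and that
$v_j(s_0)\le0$ for all $j$. Then $v\le0$.
\end{lemma}

\begin{proof}
Let $\eta>0$. Since $A_j-B_{j-1}\le\Lambda j$, the functions
$\tilde v_j=v_j-\eta je^{\Lambda(t-s_0)}$ satisfy the same inequalities. They are
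negative for all $j\ge J$, if $J$ is large. Hence
$p=\sum_{N<j<J}(\tilde v_j)_+$ satisfies $\dot p\le C(J)p$ and $p(s_0)=0$. So
$p=0$, and we let $\eta\to0$.
\end{proof}

Next we define the rate. Let $1\le\kappa_1\le\kappa_2\le\cdots$ be given. Put
$\kappa(x)=\kappa_{\lceil x\rceil}$ for $x>0$ and $\kappa(x)=1$ for $x\le0$, and
\[
\Phi(x)=\int_0^x\frac{dy}{\kappa(y)},\qquad
x_i(t)=\Phi^{-1}(\Phi(i)-t),\qquad R(t)=\sum_ic_i(0)\,x_i(t)_+ .
\]
Thus $x_i(0)=i$ and $\dot x_i=-\kappa(x_i)\le-1$ a.e. The function $R$ decreases
from $\rho$ to $0$.

\medskip
\textbf{Definition 2.} A solution $c$ \emph{relaxes to $\pi$ at the rate $R$} if
there are $C,\gamma,\theta>0$ such that, for all $t\ge0$,
\begin{equation}\label{rate}
\theta R(t/\theta)-Ce^{-\gamma t}\le\Delta(t)\le
C\big(R(\gamma t)+e^{-\gamma t}\big),
\end{equation}
both for $\Delta(t)=\|c(t)-\pi\|_1$ and for
$\Delta(t)=\sup_{s\ge t}\|c(s)-\pi\|_0$.
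\medskip

In the rest of this section we assume that large clusters drift downwards.
Precisely, there are $t_0,a_*,\lambda>0$ and $N_0\ge1$ such that, for $t\ge t_0$
and $j>N_0$,
\begin{equation}\tag{D}\label{D}
\begin{gathered}
A_j(c(t))\ge a_*\kappa_j,\qquad \pi_j\le e^{-2\lambda(j-N_0)},\\
\max\{B_{j-1}(c(t)),B_j(c(t))\}\le e^{-2\lambda}A_j(c(t)).
\end{gathered}
\end{equation}
We may decrease $\lambda$, so we take $\lambda\le e^{-2\Lambda t_0}$. Put
$\mu=a_*(1-e^{-\lambda})^2$ and $\gamma_0=\mu/4$. For $t\ge t_0$ and $j>N_0$,
condition \eqref{D} gives
\begin{equation}\label{drift}
(e^\lambda-1)\max\{B_{j-1},B_j\}-(1-e^{-\lambda})A_j\le-\mu\kappa_j .
\end{equation}
For $0<\gamma\le\gamma_0$ and $T\ge0$, define
\[
H=1+\sup_{t\le T}e^{\gamma t}\|h(t)\|_1,\qquad
F=1+\sup_{t\le T}e^{\gamma t}R(\gamma_0t).
\]
Constants $C$ in this section depend only on $L$, $\rho$ and the constants in
\eqref{D}. They do not depend on $\gamma$ or $T$.

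\begin{lemma}\label{lem:upper}
Assume \eqref{D}. For $0\le t\le T$:
\begin{itemize}
\item[(i)] $\sum_je^{\lambda j}(h_j(t))_-\le CHe^{-\gamma t}$;
\item[(ii)] $|E_j(t)|\le CHe^{-\gamma t-\lambda j}+U_j(t)$, where $U_j\ge0$ and
$\sum_{j\ge1}U_j(t)\le CFe^{-\gamma t}$;
\item[(iii)] $H\le C\big(1+\sup_{s\le T}e^{\gamma s}\|h(s)\|_0\big)$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Let $u_j=(h_j)_-$ and $Y=\sum e^{\lambda j}u_j$. Since $u_j\le\pi_j$, we have
$Y\le C$ at all times, and the sums below converge uniformly. By \eqref{norms},
$|S_j(h)|\le Cje^{-2\lambda j}\|h\|_1$. By \eqref{tails}, almost everywhere
\[
\dot u_j\le B_{j-1}u_{j-1}+A_{j+1}u_{j+1}-(A_j+B_j)u_j+|S_j|+|S_{j+1}|,
\]
where $B_{-1}=S_0=0$. Multiply by $e^{\lambda j}$, sum, and use \eqref{drift} for
$j>N_0$. This gives $\dot Y\le-\mu Y+C\|h\|_1$ for $t\ge t_0$. Integration proves
(i), because $\gamma\le\mu/4$ and $H\ge1$.

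(ii) First let $p(t)=e^{-2\Lambda t}$ and $v_j=\min\{1,e^{i-pj}\}$. Where
$v_j<1$,
\[
\cT v_j\le\Lambda j(e^p-1)v_j\le2\Lambda jp\,v_j=\dot v_j .
\]
Where $v_j=1$, we have $\cT v_j\le0=\dot v_j$ a.e. Average over $i$ with weights
$c_i(0)$; this is allowed since the Lipschitz constant of $v_j$ is bounded in
$i$. Lemma~\ref{lem:max} with $N=0$ then gives
\begin{equation}\label{layer}
C_j(t)\le\sum_ic_i(0)\min\{1,e^{i-\lambda j}\}\qquad(t\le t_0).
\end{equation}

Now put
\[
\xi_i(t)=x_i\big(\mu(t-t_0)_+\big),\qquad
U^i_j=\min\{1,e^{\xi_i-\lambda j}\},\qquad U_j=\sum_ic_i(0)U^i_j .
\]
Let $t>t_0$ and $j>N_0$. If $U^i_j<1$ then $\xi_i<j$, so by \eqref{drift}
\[
\dot U^i_j=-\mu\kappa(\xi_i)U^i_j\ge-\mu\kappa_jU^i_j\ge\cT U^i_j .
\]
As before, it follows that $\dot U_j\ge\cT U_j$ a.e. Also by \eqref{drift},
\[
(\partial_t-\cT)e^{-\gamma t-\lambda j}\ge\tfrac\mu2e^{-\gamma t-\lambda j}.
\]
We know that $|S_j|\le CHe^{-\gamma t-\lambda j}$, that
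$|E_j|\le He^{-\gamma t}$, and that $E_j\le C_j\le U_j$ for $t\le t_0$. Apply
Lemma~\ref{lem:max} on $[t_0,T]$, with $N=N_0$, to
$E_j-U_j-C'He^{-\gamma t-\lambda j}$ with $C'$ large. This proves the upper bound
on $E_j$; the cases $j\le N_0$ and $t\le t_0$ are immediate. The lower bound
follows from $-E_j\le e^{-\lambda j}Y$ and (i).

It remains to sum $U_j$. Comparison with an integral gives
\[
\lambda\sum_{j\ge1}U^i_j\le\min\{e^{\xi_i},\,1+(\xi_i)_+\}.
\]
Hence $\sum_jU_j\le(1+\rho)/\lambda$, which suffices for $t\le2t_0$. For
$t\ge2t_0$ we have $\xi_i(t)\le x_i(\gamma_0t)-\gamma_0t$. The right side above
is then at most $2x_i(\gamma_0t)$ if $x_i(\gamma_0t)\ge1$, and at most
$e^{1-\gamma_0t}$ otherwise. So
$\sum_jU_j\le C(R(\gamma_0t)+e^{-\gamma_0t})\le CFe^{-\gamma t}$.

(iii) By \eqref{norms},
$\|h\|_1\le2N\|h\|_0+2Y\sup_{j>N}je^{-\lambda j}$. By (i), we can choose $N$ so
that the last term is at most $\frac12He^{-\gamma t}$. Since $H$ is finite, this
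term can be absorbed.
\end{proof}

\begin{lemma}\label{lem:rate}
Assume \eqref{D}.
\begin{itemize}
\item[(i)] If, for some $\gamma\in(0,\gamma_0]$ and $C'$, we have $H\le C'F$ for
all $T$, then the upper bounds in \eqref{rate} hold.
\item[(ii)] Suppose that $A_j(c(t))\le b_*\kappa_j+\omega(t)j$ for all $j\ge1$
and $t\ge0$, where $\omega\ge0$ is continuous and
$\Omega=\int_0^\infty\omega<\infty$. Then the lower bounds in \eqref{rate} hold,
and only $\theta$ depends on $b_*$ and $\Omega$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Splitting the supremum in $F$ at $T/2$ gives
\[
\|h(T)\|_1\le C'\big((1+\rho)e^{-\gamma T/2}+R(\gamma_0T/2)\big).
\]
Now use \eqref{norms} and the monotonicity of $R$.

(ii) Put $\vartheta=e^{-2\Omega}$ and
\[
y_i(t)=e^{-2\int_0^t\omega}\,x_i(2b_*t/\vartheta),\qquad
V^i_j=(1-2^{j-y_i})_+ .
\]
If $1\le j<y_i$, then $\dot y_i\le-2\omega j-2b_*\kappa_j\le-2A_j$. Therefore
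\[
\dot V^i_j\le-2^{j-y_i}A_j\le\cT V^i_j .
\]
Where $V^i_j=0$, we have $\dot V^i_j=0\le\cT V^i_j$ a.e. Lemma~\ref{lem:max},
applied to finite sums over $i$, gives $C_j(t)\ge\sum_ic_i(0)V^i_j(t)$. For
$t\ge1$, comparison with an integral and $\dot x_i\le-1$ give
\[
\sum_{j>t}V^i_j(t)\ge(y_i(t)-t-3)_+
\ge\vartheta\,x_i\big((2b_*+4)t/\vartheta\big)_+ .
\]
The tails of $\pi$ beyond $t$ sum to at most $Ce^{-\lambda t}$. Hence, with
$\theta=\vartheta/(2b_*+4)$,
\[
\|h(t)\|_1\ge\sum_{j>t}E_j(t)\ge\theta R(t/\theta)-Ce^{-\lambda t}.
\]
For $t\le1$ the bound on $\|h(t)\|_1$ holds after increasing $C$. Finally,
Lemma~\ref{lem:upper}(iii) with $\gamma=\gamma_0$ and $T=2t$ gives
\[
\|h(2t)\|_1\le C\Big(e^{-\gamma_0t}+\sup_{s\ge t}\|h(s)\|_0\Big).
\]
This yields the second lower bound, with a smaller $\theta$.
\end{proof}

\section{RELAXATION WITH DETAILED BALANCE}

In this section we assume that, for $j\ge1$ and $k\ge0$,
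\begin{equation}\tag{H1}\label{H1}
\begin{gathered}
C^{-1}\kappa_j\le K(j,0)\le C\kappa_j,\\
0<K(j,k)\le C\min\{(k+1)K(j,0),\ jK(1,k)\}.
\end{gathered}
\end{equation}
We consider a positive $\pi\in\cP$ that is in detailed balance and subcritical:
\begin{equation}\tag{H2}\label{H2}
\nu_{jk}:=K(j,k-1)\pi_j\pi_{k-1}=\nu_{kj}\quad(j,k\ge1),\qquad
\limsup_{j\to\infty}\frac{\max\{B_{j-1}(\pi),B_j(\pi)\}}{A_j(\pi)}<1 .
\end{equation}
Such a $\pi$ is an equilibrium, so $\pi_j/\pi_{j-1}=B_{j-1}(\pi)/A_j(\pi)$.

\begin{theorem}\label{thm:db}
Assume \eqref{H1} and \eqref{H2}. Every solution with $\|c(t)-\pi\|_1\to0$
relaxes to $\pi$ at the rate $R$. The constants may depend on the solution.
\end{theorem}

The idea is that a solution decaying more slowly than $R$ allows would, after
rescaling, produce a bounded ancient solution of the linearized equation.
Detailed balance excludes this.

\begin{proof}
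We have $A_j(\pi)\ge\pi_0K(j,0)$ and $B_k(\pi)\ge\pi_1K(1,k)$. So \eqref{H1}
gives, whenever $\sum h_j=0$,
\begin{equation}\label{rel}
|A_j(h)|\le C\|h\|_1A_j(\pi),\qquad |B_k(h)|\le C\|h\|_1B_k(\pi).
\end{equation}
With \eqref{H2} and $c(t)\to\pi$, this yields \eqref{D}. Moreover
$A_j(c)\le C\kappa_j$. By Lemma~\ref{lem:rate}, it suffices to find $\gamma$ for
which $H/F$ is bounded in $T$.

\emph{Step 1: rescaling.} Suppose there is no such $\gamma$. Then for
$\gamma_n=\gamma_0/n$ there are times $T_n$ with $H_n\ge nF_n$. After decreasing
$T_n$, we may assume that the supremum in $H_n$ is attained at $T_n$. Since
$\|h\|_1\le2\rho$, we have $T_n\to\infty$. For $-T_n\le s\le0$ put
\[
h^n(s)=H_n^{-1}e^{\gamma_nT_n}h(T_n+s),
\]
and let $E^n$ be its tails. Then $\|h^n(s)\|_1\le e^{\gamma_n|s|}$ and
$\|h^n(0)\|_1\to1$. By Lemma~\ref{lem:upper},
\[
\sum_je^{\lambda j}(h^n_j(s))_-\le Ce^{\gamma_n|s|},\qquad
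|E^n_j(s)|\le e^{\gamma_n|s|}\big(Ce^{-\lambda j}+\epsilon^n_j(s)\big),
\]
where $\epsilon_j^n\ge0$ and $\sum_j\epsilon^n_j\le C/n$.

By \eqref{tails}, each $E^n_j$ is locally Lipschitz, uniformly in $n$. Along a
subsequence, $E^n_j\to\bar E_j$ locally uniformly on $(-\infty,0]$. The limit
satisfies $|\bar E_j|\le Ce^{-\lambda j}$ and $\bar E_0=\sum_j\bar E_j=0$. So
$\bar h_j=\bar E_j-\bar E_{j+1}$ has zero volume and zero mass. The bound on the
negative parts and the identity in \eqref{norms} give
$\|h^n(s)\|_1\to\|\bar h(s)\|_1$. Hence $h^n(s)\to\bar h(s)$ in $\|\cdot\|_1$,
and $\|\bar h(s)\|_1\le\|\bar h(0)\|_1=1$. We can now pass to the limit in the
integrated form of \eqref{tails}:
\[
\partial_s\bar E_j=\cT_\pi\bar E_j+S_j(\bar h)\qquad(s\le0).
\]
Here $\cT_\pi$ is the operator $\cT$ formed with $\pi$. Its coefficients also
satisfy \eqref{drift}.

\emph{Step 2: decay in $j$.} By \eqref{rel},
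$|S_j(\bar h)|\le CA_j(\pi)\pi_j$. The sequence $\psi_j=\sum_{k\ge j}k\pi_k$
satisfies $\cT_\pi\psi_j=-A_j(\pi)\pi_j$. For any $s_0<0$, Lemma~\ref{lem:max} on
$[s_0,0]$ with $N=N_0$ therefore gives
\[
|\bar E_j(s)|\le C\psi_j+Ce^{-\mu(s-s_0)-\lambda j}.
\]
Let $s_0\to-\infty$. By \eqref{H2}, $\psi_j\le Cj\pi_j$ for $j\ge1$. Hence
$f_j=\bar h_j/\pi_j$ satisfies $|f_j(s)|\le C(1+j)$ for all $s\le0$.

\emph{Step 3: energy.} With $g_j=f_j-f_{j-1}$, detailed balance turns the limit
equation into $\partial_s\bar E_j=\sum_k\nu_{jk}(g_k-g_j)$. So the bounded
function $\mathcal E=\sum\pi_jf_j^2$ satisfies
\[
\dot{\mathcal E}=2\sum_{j\ge1}g_j\,\partial_s\bar E_j
=-\sum_{j,k\ge1}\nu_{jk}(g_j-g_k)^2 .
\]
All these series converge uniformly, by Step 2. Choose $s_m\to-\infty$ such that
$\dot{\mathcal E}(s_m)\to0$ and $f(s_m)\to f^*$ componentwise. As $\nu_{jk}>0$,
the sequence $f^*$ is affine in $j$. Also
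$\sum\pi_jf^*_j=\sum j\pi_jf^*_j=0$, so $f^*=0$. By dominated convergence,
$\mathcal E(0)\le\mathcal E(s_m)\to0$. This contradicts $\|\bar h(0)\|_1=1$.
\end{proof}

\textbf{Remark.} Schlichting \cite{S} proves that every solution with mass at
most the critical mass $\rho_c$ converges in $\|\cdot\|_1$ to the equilibrium of
that mass, for positive kernels with detailed balance such that:
\begin{itemize}
\item $|K(j,k+1)-K(j,k)|\le Cj$ and $|K(j+1,k)-K(j,k)|\le C(k+1)$;
\item $K(j,0)/K(1,j-1)\to\phi_c\in(0,\infty)$;
\item $K(j,k+1)/K(j,k)\to1$ as $k\to\infty$ and $K(j+1,k)/K(j,k)\to1$ as
$j\to\infty$, each uniformly in the other variable;
\item $C^{-1}a_k\le K(j,k)\le Cd_ja_k$ and
$C^{-1}b_j\le K(j,k)\le Cb_j(k+1)$, for increasing sublinear sequences $a,b,d$.
\end{itemize}
The last condition gives \eqref{H1} with $\kappa_j=\max\{1,b_j\}$. For
$\rho<\rho_c$, the second gives $\lim\pi_j/\pi_{j-1}<1$ and the third gives
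$B_j(\pi)/B_{j-1}(\pi)\to1$, so \eqref{H2} holds. In this class,
Theorem~\ref{thm:db} therefore applies to \emph{every} solution with
$\rho<\rho_c$.

\section{RELAXATION WITHOUT DETAILED BALANCE}

Let $K^0$ be a monotone kernel. Enlarging $L$, we have $2K^0(j,k)\le Lj$. We
assume that
\begin{equation}\tag{H3}\label{H3}
K^0\le K\le(1+\varepsilon)K^0,\qquad0\le\varepsilon\le1 .
\end{equation}
Rates and fluxes formed with $K^0$ carry a superscript $0$. Put
\[
\ell=\max\{n\le\rho:\ K^0(n,n)=0\},\qquad \kappa_j=\max\{1,K^0(j,\ell)\}.
\]
The non-degeneracy condition is
\begin{equation}\tag{H4}\label{H4}
\ell<\rho,\qquad K^0(\ell+2,\ell)>0,\qquad
K^0(\ell+1,\ell-1)>0\ \text{ if }\ell\ge1 .
\end{equation}
If $K^0(j,k)>0$ for all $j\ge1$, then $\ell=0$ and \eqref{H4} holds for every
mass.

\subsection{Monotone and Nearly Monotone Kernels}

\begin{theorem}\label{thm:main}
Let $K^0$ and $\rho$ satisfy \eqref{H4}. There is
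$\varepsilon_0=\varepsilon_0(K^0,\rho)>0$ such that every kernel satisfying
\eqref{H3} with $\varepsilon\le\varepsilon_0$ has exactly one equilibrium
$\pi\in\cP$, and every solution relaxes to $\pi$ at the rate $R$.

The constants $C$ and $\gamma$ depend only on $K^0$ and $\rho$. The same is true
of $\theta$ if $c_k(0)=0$ for $k<\ell$, and in particular if $\ell=0$.
\end{theorem}

We first verify \eqref{D}. We then show that the tails of $c-\pi$ evolve like a
signed measure of total mass zero under a Markov chain. Its positive and negative
parts meet and cancel at the site $\ell+1$. Constants in this subsection depend
only on $K^0$ and $\rho$.

One identity will be used several times. If $K^0(n,n)=0$, then $K(j,k)=0$ for
$j\le n\le k$, and so
\begin{equation}\label{diss}
\frac d{dt}\sum_{k<n}(n-k)c_k=-\sum_{j=1}^nI_j(c)=-D_n(c),\qquad
D_n(c):=\sum_{j>n>k}K(j,k)c_jc_k .
\end{equation}

\begin{lemma}\label{lem:drift}
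There are $\delta,\lambda,\varepsilon_1>0$ and $N_0>\ell$ such that, if
$\varepsilon\le\varepsilon_1$, every solution satisfies for $t\ge1$ and $j>N_0$
\[
\sum_{k\le\ell}c_k\ge\delta,\qquad A_j\ge\delta K^0(j,\ell),\qquad
\max\{B_{j-1},B_j\}\le e^{-2\lambda}A_j .
\]
Condition \eqref{H4} is not needed here.
\end{lemma}

\begin{proof}
Let $\sigma_n=\sum_{k\le n}c_k$. Then $\sigma_n\ge1-\rho/(n+1)$, which is
positive for $n=\lfloor\rho\rfloor$. Suppose that $\ell<n\le\rho$ and that
$\sigma_n\ge\delta_n>0$ from some time on. From that time on,
\[
\dot\sigma_{n-1}=A_nc_n-B_{n-1}c_{n-1}
\ge K^0(n,n)\delta_n(\delta_n-\sigma_{n-1})-L\rho\,\sigma_{n-1}.
\]
Since $K^0(n,n)>0$, we get $\sigma_{n-1}\ge\delta_{n-1}>0$ after a further time
$1/\lfloor\rho\rfloor$. Descending to $n=\ell$ proves the first claim. The second
follows by monotonicity.

Since $\max\{B_{j-1},B_j\}\le(1+\varepsilon)B^0_{j-1}$, it now suffices to show
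that $B^0_{j-1}\le(1-\delta/2)A_j$ for large $j$. Let
$K_\infty=\sup_jK^0(j,\ell)$. If $K_\infty=\infty$, use $B^0_{j-1}\le L\rho$ and
the second claim. If $K_\infty=0$, then $B^0_{j-1}=0$ for $j>\ell$.

Otherwise let $j>\ell$ and $k_j=K^0(j,j-1)\le K_\infty$. Then
\[
A_j\ge k_j\sigma_{j-1}\ge k_j-K_\infty\rho/j .
\]
The value $K^0(i,j-1)$ is zero for $i\le\ell$, at most $k_j$ for $i\le j$, and at
most $K_\infty$ for all $i$. Hence
\[
B^0_{j-1}\le(1-\delta)k_j+K_\infty\rho/j\le(1-\delta)A_j+2K_\infty\rho/j .
\]
This suffices, because $A_j\ge\delta K_\infty/2$ for large $j$.
\end{proof}

\begin{lemma}\label{lem:equil}
Assume \eqref{H4} and $\varepsilon\le\varepsilon_1$. There is an equilibrium
$\pi\in\cP$ for which \eqref{D} holds, with $t_0=1$ and with the same constants
for all solutions. Moreover $\pi_\ell\ge\delta'$ and
$\sum_{j>\ell}\pi_j\ge\delta'$ for a constant $\delta'>0$.
\end{lemma}

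\begin{proof}
By \eqref{H4} and Lemma~\ref{lem:drift}, $A_j\ge a_*\kappa_j$ for $j>N_0$ and
$t\ge1$, where $a_*=\delta\min\{1,K^0(\ell+2,\ell)\}$.

For $N>\max\{N_0,\rho\}$, consider the kernel $K(j,k)\mathbf 1_{k<N}$. Its flow
preserves the compact convex set of elements of $\cP$ supported in $[0,N]$. By
Brouwer's theorem it has a rest point $\pi^N$. The proof of
Lemma~\ref{lem:drift} applies to this flow for $j\le N$, since its lower bounds
on $A_j$ use only terms with $k\le\max\{j-1,\rho\}$. As the fluxes of $\pi^N$
vanish, $\pi^N_j\le e^{-2\lambda}\pi^N_{j-1}$ for $j>N_0$. So a subsequence
converges in $\|\cdot\|_1$ to an equilibrium $\pi\in\cP$ with
$\pi_j\le e^{-2\lambda(j-N_0)}$. This proves \eqref{D}.

By the Cauchy--Schwarz inequality,
\[
(\rho-\ell)^2\le\Big(\sum_{j>\ell}j^2\pi_j\Big)\sum_{j>\ell}\pi_j ,
\]
which bounds $\sum_{j>\ell}\pi_j$ from below. By \eqref{diss}, $D_\ell(\pi)=0$.
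With \eqref{H4}, this forces $\pi_k=0$ for $k<\ell$. Lemma~\ref{lem:drift} then
gives $\pi_\ell\ge\delta$.
\end{proof}

Now let $c,d$ be two solutions, let $E$ be the tails of $h=c-d$, and let
$\bar c=(c+d)/2$. For $i,j\ge1$ define
\begin{align*}
q(i,j)={}&B^0_i(\bar c)\mathbf 1_{j=i+1}+A^0_{i-1}(\bar c)\mathbf 1_{j=i-1}\\
&+\bar c_{j-1}\big[K^0(i,j-1)-K^0(i-1,j-1)\big]
+\bar c_j\big[K^0(j,i-1)-K^0(j,i)\big].
\end{align*}
Monotonicity gives $q(i,j)\ge0$. Direct summation gives
\[
q_i:=\sum_{j\ge1}q(i,j)=A^0_i(\bar c)+B^0_{i-1}(\bar c).
\]
So $(\cQ Z)_j=\sum_iZ_iq(i,j)-q_jZ_j$ is the forward operator of a Markov chain.

\begin{lemma}\label{lem:contr}
We have $\dot E=\cQ E+P$ with $\sum_j|P_j|\le C\varepsilon\|h\|_1$. Moreover,
let $Z$ have $C^1$ components, agree with $E$ for $j>N$, and satisfy
$\dot Z=\cQ Z+\tilde P$. Then, for $s\le t$,
\[
\sum_j|Z_j(t)|\le\sum_j|Z_j(s)|+\int_s^t\sum_j|\tilde P_j| .
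\]
In particular, $w$ is non-increasing if $\varepsilon=0$.
\end{lemma}

\begin{proof}
The flux is quadratic, so
\[
I^0_j(c)-I^0_j(d)=B^0_{j-1}(\bar c)h_{j-1}-A^0_j(\bar c)h_j
+\bar c_{j-1}B^0_{j-1}(h)-\bar c_jA^0_j(h).
\]
Insert $h_k=E_k-E_{k+1}$ and sum by parts in the last two terms, using $E_0=0$.
The result is $(\cQ E)_j$. The remainder $P_j$ is the same four-term expression
for the kernel $K-K^0$, which lies between $0$ and $\varepsilon Lj$. Hence
$\sum|P_j|\le2\varepsilon L(\|h\|_1+\rho\|h\|_0)$.

For $J\ge N$ we have, almost everywhere,
\[
\frac d{dt}\sum_{j\le J}|Z_j|\le
\sum_{i>J}|E_i|\sum_{j\le J}q(i,j)+\sum_j|\tilde P_j| .
\]
Use $|E_i|\le2\bar C_i$, where $\bar C_i$ are the tails of $\bar c$. The double
sum is then at most twice
\begin{align*}
A^0_J\bar C_{J+1}+\sum_{i>J}\bar C_i\big(A^0_i-A^0_{i-1}+B^0_{i-1}-B^0_i\big)
&\le\sum_{k>J}\bar c_k(A^0_k+B^0_J)\\
&\le\Lambda\sum_{k>J}k\bar c_k .
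\end{align*}
This is bounded and tends to zero as $J\to\infty$. Integrate in time and use
dominated convergence.
\end{proof}

\begin{lemma}\label{lem:doeblin}
Assume \eqref{H4} and $\varepsilon\le\varepsilon_1$, and take $d=\pi$ from
Lemma~\ref{lem:equil}. For each $N>\ell$ there is
$\alpha=\alpha(K^0,\rho,N)\in(0,1)$ such that, for all $t\ge0$,
\[
w(t+1)\le(1-\alpha)w(t)+2\alpha\sum_{j>N}|E_j(t)|
+C\varepsilon\int_t^{t+1}\|h(s)\|_1\,ds .
\]
The constant $C$ does not depend on $N$.
\end{lemma}

\begin{proof}
Let $k_*$ be the minimum of the kernel values in \eqref{H4}. We have
$\bar c_\ell\ge\delta'/2$ and $\bar C_{\ell+1}\ge\delta'/2$. The rates of steps
towards $\ell+1$ satisfy
\begin{align*}
q(i,i-1)&\ge A^0_{i-1}\ge k_*\bar c_\ell\qquad(i\ge\ell+3),\\
q(\ell+2,\ell+1)&\ge A^0_{\ell+1}
 +\bar c_\ell\big[K^0(\ell+2,\ell)-K^0(\ell+1,\ell)\big]\ge k_*\bar c_\ell,\\
q(i,i+1)&\ge B^0_i\ge k_*\bar C_{\ell+1}\qquad(1\le i<\ell),\\
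q(\ell,\ell+1)&\ge B^0_\ell
 +\bar c_{\ell+1}\big[K^0(\ell+1,\ell-1)-K^0(\ell+1,\ell)\big]
 \ge k_*\bar C_{\ell+1}.
\end{align*}
The last line is needed only if $\ell\ge1$. So all these rates are at least
$r=\min\{1,k_*\delta'/2\}$.

Let $G^\pm\ge0$ solve the finite system
\[
\dot G_j=\sum_{i\le N}G_iq(i,j)-q_jG_j,\qquad1\le j\le N,
\]
on $[t,t+1]$, with $G^\pm_j(t)=(E_j(t))_\pm$. Extend $G^\pm$ by zero. We have
$q_j\le L(N+\rho)$ for $j\le N$. Following the direct path from each site to
$\ell+1$ in Duhamel's expansion gives, with $\alpha=e^{-L(N+\rho)}r^N/N!$,
\[
G^\pm_{\ell+1}(t+1)\ge\alpha\sum_{j\le N}(E_j(t))_\pm
\ge\alpha\Big(\frac{w(t)}2-\sum_{j>N}|E_j(t)|\Big).
\]
The last step uses $\sum_jE_j=0$.

The sequence $Z=E-G^++G^-$ satisfies $\dot Z=\cQ Z+P+\Gamma$, where
\[
\Gamma_j=\mathbf 1_{j>N}\sum_{i\le N}(G^+_i-G^-_i)q(i,j).
\]
With $m=\sum_j(G^+_j+G^-_j)$ we have $\sum_j|\Gamma_j|\le-\dot m$. Since
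$\sum|Z_j(t)|+m(t)=w(t)$, Lemma~\ref{lem:contr} gives
\[
\sum_j|Z_j(t+1)|\le w(t)-m(t+1)+C\varepsilon\int_t^{t+1}\|h\|_1 .
\]
At time $t+1$ we also have
$\sum_j|G^+_j-G^-_j|\le m-2\min\{G^+_{\ell+1},G^-_{\ell+1}\}$. Adding the last
two inequalities proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Take $\pi$ from Lemma~\ref{lem:equil}, and put
$W=1+\sup_{t\le T}e^{\gamma t}w(t)$. By Lemma~\ref{lem:upper}(iii) and
\eqref{norms}, $H\le CW$. Insert Lemma~\ref{lem:upper}(ii) into
Lemma~\ref{lem:doeblin}. For $0\le t\le T-1$ this gives
\[
e^{\gamma(t+1)}w(t+1)\le
e^\gamma\Big[\big(1-\alpha+C'\alpha e^{-\lambda N}+C'\varepsilon\big)W+C'F\Big],
\]
where $C'$ is independent of $N$, $\gamma$, $\varepsilon$ and $T$. We choose the
parameters in this order:
\begin{itemize}
\item $N>\ell$ with $C'e^{-\lambda N}\le1/4$, which fixes $\alpha$;
\item $\varepsilon_0\le\varepsilon_1$ with $C'\varepsilon_0\le\alpha/4$;
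\item $\gamma\le\gamma_0$ with $e^\gamma(1-\alpha/2)\le1-\alpha/4$.
\end{itemize}
Since $w\le2\rho$ on $[0,1]$, we obtain $W\le(1-\alpha/4)W+CF$. Hence $H\le CF$
for all $T$, and Lemma~\ref{lem:rate}(i) gives the upper bounds. In particular
every solution tends to $\pi$, so there is no other equilibrium in $\cP$.

For the lower bounds, note that $A_j(c)\le2\kappa_j+\omega j$ with
$\omega=L\sum_{k<\ell}c_k$. If $c_k(0)=0$ for $k<\ell$, then $\omega\equiv0$ by
\eqref{diss}. In general, \eqref{diss} and \eqref{H4} give
$\int_0^\infty\omega\,C_{\ell+1}\,dt<\infty$. Since
$C_{\ell+1}(t)\to\sum_{j>\ell}\pi_j>0$, the function $\omega$ is integrable. Now
apply Lemma~\ref{lem:rate}(ii).
\end{proof}

\textbf{Remark.} Consider \eqref{typeII} with $a$ non-increasing and $b$
non-decreasing. It satisfies \eqref{H3}, with $K^0=ja_k+b_j$ and a constant
multiple of $\varepsilon$, as soon as $0\le\alpha_k\le C$ and
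$0\le\beta_j\le Cj$.

The constants in \cite{EV} are independent of the mass. For general $K^0$,
however, $\varepsilon_0$ must depend on $\rho$. Indeed, for
$K(j,k)=1+\varepsilon j^{-1/2}$, $j\ge1$, every equilibrium satisfies
$\pi_j\le\prod_{i\le j}(1+\varepsilon i^{-1/2})^{-1}$. This bounds its mass, for
any $\varepsilon>0$.

\subsection{Degenerate Kernels}

The next result shows that \eqref{H4} cannot be weakened.

\begin{theorem}\label{thm:deg}
Let $K=K^0$ be monotone, and suppose that \eqref{H4} fails. Then every solution
converges in $\|\cdot\|_1$ to an equilibrium in $\cP$. Moreover:
\begin{itemize}
\item[(i)] if $\rho>\ell$, there are infinitely many equilibria in $\cP$;
\item[(ii)] if $\rho=\ell$, the point mass $\delta_\ell$ is an equilibrium, and
every other solution satisfies $\|c(t)-\delta_\ell\|_0\ge\eta/(1+t)$ for some
$\eta>0$.
\end{itemize}
\end{theorem}

\begin{proof}
Let $\ell'=\lceil\rho\rceil$. If $\rho>\ell$, the failure of \eqref{H4} gives
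$K(\ell+1,\ell)=0$. Then $K(\ell+1,\ell+1)=0$, so $\rho<\ell+1$. In all cases,
therefore, $\ell=\lfloor\rho\rfloor$ and $K(\ell',\ell)=K(\ell',\ell')=0$.

Take $\lambda\le e^{-2\Lambda}$ in Lemma~\ref{lem:drift}, and put
\[
v_j=\sum_ic_i(0)\min\{1,e^{i+N_0-\lambda j}\}.
\]
This sequence is summable, $v_{N_0}=1$, and $\cT v_j\le0$ for $j>N_0$ and
$t\ge1$. The proof of \eqref{layer} used only the growth bound, so $C_j\le v_j$
for $t\le1$. By Lemma~\ref{lem:max}, $C_j\le v_j$ for all $t$. Hence the orbit is
relatively compact in $\cP$.

By \eqref{diss}, $D_\ell+D_{\ell'}$ is integrable in time. So there are
$t_n\to\infty$ with $c(t_n)\to\pi\in\cP$ and $D_\ell(\pi)=D_{\ell'}(\pi)=0$. We
claim that $K(j,k)=0$ for all $j,k$ in the support of $\pi$. If $\pi$ is a point
mass, then $\pi=\delta_\ell$ and this is clear. Otherwise, by monotonicity, it
suffices to treat $j>\rho>k$. If $k<\ell$, use $D_\ell(\pi)=0$. If $j>\ell'$, use
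$D_{\ell'}(\pi)=0$. In the remaining case $K(j,k)\le K(\ell',\ell)=0$. So $\pi$
is an equilibrium, and Lemma~\ref{lem:contr} gives $c(t)\to\pi$.

(i) The kernel vanishes on all pairs from $\{\ell,\ell+1,\ell+2\}$, or on all
pairs from $\{\ell-1,\ell,\ell+1\}$. Infinitely many elements of $\cP$ are
supported on that set, and they are all equilibria.

(ii) Let $u=\sum_{k<\ell}(\ell-k)c_k=\sum_{j>\ell}(j-\ell)c_j$. By \eqref{diss},
$\dot u\ge-L(\ell+1)u^2$. If $c(0)\ne\delta_\ell$ then $u(0)>0$, and the claim
follows from $\|c-\delta_\ell\|_0\ge u/\ell$. If $c(0)=\delta_\ell$, then
\eqref{diss} gives $u\equiv0$.
\end{proof}

\subsection{The Conjecture and Explicit Rates}

The conjecture can be read with constants that are uniform in the data, or with
constants that depend on the solution. In \cite{EV} the data have a finite moment
of some order $p>1$. We settle both readings.

\begin{corollary}\label{cor:conj}
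Let $K$ be monotone and $\rho>0$.
\begin{itemize}
\item[(i)] The equilibrium in $\cP$ is unique, and \eqref{conj} holds with one
$\gamma>0$ for all such data, if and only if \eqref{H4} holds and
$\liminf_jK(j,\ell)/j>0$. In that case there is $\gamma>0$ with
$\|c(t)-\pi\|_1\le4\rho e^{-\gamma t}$ for all data in $\cP$.
\item[(ii)] The equilibrium in $\cP$ is unique, and each solution with such data
converges exponentially, if and only if \eqref{H4} holds and
$\sum_{i\le j}1/\kappa_i=O(\ln j)$. Here either of the norms $\|\cdot\|_0$ and
$\|\cdot\|_1$ may be used.
\end{itemize}
\end{corollary}

\begin{proof}
Condition \eqref{H4} is necessary by Theorem~\ref{thm:deg}, so we assume it. Note
that $\frac12\|h\|_0\le\sum_{j\ge1}|h_j|\le\|h\|_1$.

(i) If $\kappa_j\ge\eta j$, then $R(t)\le\rho e^{-\eta t}$.
Theorem~\ref{thm:main} gives $\|h(t)\|_1\le\min\{2\rho,Ce^{-\gamma t}\}$. This is
at most $4\rho e^{-\gamma' t}$ for $\gamma'$ small enough.

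Conversely, suppose that $\kappa_i/i\to0$ along a subsequence. Take the datum in
$\cP$ supported on $\{\ell,i\}$. Since $x_i(t)\ge i-\kappa_it$, it has
$R(t)\ge(\rho-\ell)(1-t\kappa_i/i)$. The constants in \eqref{rate} are uniform
for these data. So the supremum of $\|h(s)\|_0$ over $s\ge t$ and over these data
is at least $\theta(\rho-\ell)-Ce^{-\gamma t}$. This contradicts \eqref{conj}.

(ii) If $\Phi(j)\le C\ln j$ for $j\ge2$, then for large $t$
\[
R(t)\le\sum_{\Phi(i)>t}ic_i(0)\le e^{-(p-1)t/C}\sum_ii^pc_i(0).
\]
Otherwise choose $i_n\uparrow\infty$ with $\Phi(i_n)\ge n^2\ln i_n$. For small
$\eta>0$ there is a datum in $\cP$ with all moments finite and
$c_{i_n}(0)\ge\eta\,i_n^{-n}$. At $t_n=\Phi(i_n)-1$ we have $x_{i_n}(t_n)\ge1$,
so $R(t_n)\ge\eta\,i_n^{-n}=e^{-o(t_n)}$. The lower bound in \eqref{rate} then
excludes exponential convergence.
\end{proof}

\begin{corollary}\label{cor:power}
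In Theorem~\ref{thm:db} or Theorem~\ref{thm:main}, let $\kappa_j\asymp j^s$ with
$0\le s<1$. A solution converges exponentially if and only if
$\sum_j\exp(\eta j^{1-s})c_j(0)<\infty$ for some $\eta>0$. If instead
$C_j(0)\asymp j^{-p}$ with $p>1$, then
\[
\|c(t)-\pi\|_1\asymp t^{-(p-1)/(1-s)}\qquad(t\to\infty).
\]
\end{corollary}

\begin{proof}
We have $\Phi(i)\asymp i/\kappa_i\asymp i^{1-s}$ and
$i-\kappa_it\le x_i(t)\le i$. Also $x_i(t)\le0$ for $t\ge\Phi(i)$. Therefore
\[
\frac12\sum_{i^{1-s}\ge Ct}ic_i(0)\le R(t)\le\sum_{i^{1-s}\ge t/C}ic_i(0).
\]
Both claims now follow from \eqref{rate}.
\end{proof}

\section{CONCLUSION}

For monotone kernels of at most linear growth, every solution converges in the
mass norm. Under \eqref{H4}, its speed is that of the dissolution of the initial
tail, in the sense of \eqref{rate}. The exponential bound conjectured in
\cite{EV} holds exactly when, in addition, large clusters export monomers at a
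rate comparable to their size. The same rate $R$ governs subcritical solutions
with detailed balance.

The authors of \cite{EV} also asked whether small mass is needed for
\eqref{typeII} when monotonicity is dropped. It is. The kernel
$K(j,k)=j\max\{1,k-2\}$ has that form, within their growth assumptions: take
$b_j=j/4$, $\beta_j=j$, $\alpha_k=1$ and
$a_k=\max\{1,k-2\}-\frac14-\varepsilon$. Its equilibria are
$\pi_j=\pi_0z^jQ_j$ with $z\le1$, where $Q_1=1$, $Q_2=\frac12$ and
$Q_j=1/(j(j-1)(j-2))$ for $j\ge3$. Since $\sum jQ_j=3$, there is no equilibrium
of mass greater than $3$.

We have not determined the best constants in \eqref{rate}, nor the full range of
rates when \eqref{H4} fails. Superlinear kernels, and rates at or above the
critical mass under detailed balance, are also not covered.

\end{document}
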